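\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Rounding Noise and Strong Solutions of Jump Type SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which Markov processes with state-dependent jumps are strong solutions of some SDE. For stable-like processes of index $\alpha$ with $\beta$-H\"older jump intensity, in any dimension, this is always the case if and only if $\beta>1-1/\alpha$. Above this threshold we construct a pathwise unique equation from random rounding maps, and no monotonicity is needed. At the threshold we exhibit a process that is not a strong solution of any equation driven by Brownian and Poisson noise. As an application, we obtain strong constructions of positive self-similar Markov processes with two-sided jumps, also when started from zero.
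\end{abstract}

\maketitle

\section{Introduction}

Jump type stochastic differential equations (SDEs) are a standard way to construct branching processes, self-similar processes and other Markov processes with state-dependent jumps. They are most useful when they have unique strong solutions, since all starting points are then realized on one probability space as functions of one noise. A given generator, however, corresponds to many different equations. The purpose of this paper is to show that a good choice of equation removes the known obstacles to pathwise uniqueness, and to determine how rough a stable-like generator can be before every choice fails.

\subsection{Pathwise uniqueness and the problem of monotonicity}

Let $Z$ be a positive self-similar Markov process (pssMp) of index $1$ whose Lamperti transformed L\'evy process $\xi$ has triplet $(\gamma,\sigma^2,\Pi)$. D\"oring and Barczy \cite{DB} described $Z$ by the equation
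\begin{equation}\label{DB}
Z_t=z+t\log E(\ee^{\xi_1})+\sigma\int_0^t\sqrt{Z_s}\,\dd B_s
+\int_0^t\!\int_0^\infty\!\!\int_\R\one_{\{\rho Z_{s-}\le1\}}Z_{s-}(\ee^u-1)\,\widetilde N(\dd s,\dd\rho,\dd u),
\end{equation}
where $\widetilde N$ is a compensated Poisson random measure with intensity $\dd s\,\dd\rho\,\Pi(\dd u)$. For spectrally negative $\xi$ and positive drift they proved strong existence and pathwise uniqueness, and so obtained $Z$ started from zero. Positive jumps were excluded because they can carry the smaller of two solutions above the larger one. Conditions that prevent such crossings also underlie the results of Fu and Li \cite{FL}, Li and Mytnik \cite{LM}, Dawson and Li \cite{DL} and Li and Pu \cite{LP}. They are tied to the order of the real line.

The basic test case for general jumps is the stable-like operator on $\R^d$ of index $\alpha\in(0,2)$,
\begin{equation}\label{L}
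\begin{split}
Lf(x)={}&b(x)\cdot\nabla f(x)+\tfrac12\operatorname{tr}\big(\sigma\sigma^{T}(x)\nabla^2f(x)\big)\\
&+\int_{\R^d}\big(f(x+z)-f(x)-\one_{\{\alpha\ge1,\,|z|\le1\}}\,z\cdot\nabla f(x)\big)\frac{\kappa(x,z)}{|z|^{d+\alpha}}\,\dd z,
\end{split}
\end{equation}
where $\kappa$ is measurable and, for some $\beta\in(0,1]$ and positive constants $\kappa_0,\kappa_1,\kappa_2$,
\begin{equation}\label{kappa}
\kappa_0\le\kappa(x,z)\le\kappa_1,\qquad|\kappa(x,z)-\kappa(y,z)|\le\kappa_2|x-y|^\beta .
\end{equation}
Uniqueness in law for such operators is well understood and, under suitable conditions on the other coefficients, holds for every $\beta>0$; see for instance \cite{MP,CZ,Kul}. Much more has been required for strong solutions.

For $d=1$, consider $\dd X_t=a(X_{t-})\,\dd S_t$ with an $\alpha$-stable process $S$. If $S$ is symmetric and $\alpha>1$, pathwise uniqueness holds when $a$ is H\"older of order $1/\alpha$ (Komatsu \cite{Kom}, Bass \cite{Ba}). Bass, Burdzy and Chen \cite{BBC} showed that it can fail for every order below $\min(1,1/\alpha)$. For one-sided jumps, $\alpha>1$ and suitably monotone $a$, the order drops to $1-1/\alpha$ \cite{LM,Fo}. For $\alpha<1$, Fournier \cite{Fo} passed to another equation with the same law and lowered the order from $1$ to $\alpha$. He suggested that a cleverer representation might do better still. For $d\ge2$, the general results known to us need Lipschitz or Sobolev regularity of the jump coefficient, and H\"older drifts of order above $1-\alpha/2$; see \cite{Kol,Pri,XZ,CZZ}.

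We prove that, with the right equation, the threshold is $\beta>1-1/\alpha$ in every dimension, without symmetry or monotonicity. In particular, every $\beta>0$ suffices if $\alpha\le1$. No equation improves on this threshold.

\subsection{A motivating example}

Suppose that a particle at $x\in\R$ is to make a jump that is uniform on $(-r,0]$. With $v$ uniform on $[0,1)$, either of the maps
\[
x\mapsto x-rv,\qquad x\mapsto r\big(\lfloor x/r+v\rfloor-v\big)
\]
does this. The first one preserves distances. The second one rounds $x$ down to a randomly shifted lattice. It preserves distances in the mean, and it merges two particles at distance $\delta<r$ with probability $1-\delta/r$.

Now apply such maps at rate $r^{-1-q}\dd r$, where $0<q<1$. A single particle performs a one-sided $q$-stable process, but two particles at distance $\delta$ merge at a rate of order $\delta^{-q}$. A drift of H\"older order $\beta_b$ changes their distance at relative rate at most $\delta^{\beta_b-1}$, so merging should win if $\beta_b>1-q$. This is the exponent that Tanaka, Tsuchiya and Watanabe \cite{TTW} found for uniqueness \emph{in law}. Our plan is to split a small $q$-stable part off the given jump kernel and to realize it by rounding.

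The rounding map is Wilson's multishift coupler \cite{W} from perfect simulation. Merging couplings of two jump processes, analysed with concave functions of the distance, are used by Luo and Wang \cite{LW}, among others. Le Jan and Raimond \cite{LR} showed for Brownian flows that strong solvability depends on the two-point motion. As far as we know, rounding has not been used before to prove pathwise uniqueness.

\subsection{A brief reminder of known facts}

By a \emph{noise} we mean a finite-dimensional Brownian motion together with independent Poisson random measures whose intensities are of the form $\dd t\,\mu(\dd w)$, with $\mu$ a $\sigma$-finite measure on a standard Borel space. All filtrations satisfy the usual conditions. A solution is \emph{strong} if it is adapted to the filtration of the noise. A c\`adl\`ag adapted process $X$ solves the \emph{martingale problem} for $L$ relative to $(\cG_t)$ if $f(X_t)-\int_0^tLf(X_s)\,\dd s$ is a $(\cG_t)$-martingale for all $f\in C_c^\infty(\R^d)$. We use three facts.

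\begin{itemize}
\item[(F1)] Suppose that the drift, the diffusion matrix and the integral of $1\wedge|z|^2$ against the jump kernel of a jump type SDE are bounded. Then the laws of its weak solutions are exactly the solutions of the martingale problem for its generator \cite[Theorem III.2.26]{JS}, \cite{Ku2}.
\item[(F2)] Weak existence and pathwise uniqueness imply uniqueness in law and the existence of a strong solution \cite{Ku1,BLP}.
\item[(F3)] Let $\xi$ be an unkilled L\'evy process with generator $A_\xi$, and let $\P_z$, $z>0$, be the law of the associated pssMp $Z$ of index $1$, absorbed at zero. Until absorption, $\log Z$ is the time change of $\log z+\xi$ with generator $\ee^{-y}A_\xi$ \cite{La}. Suppose that $\xi$ is non-arithmetic and that
\begin{equation}\label{over}
\limsup_{t\to\infty}\xi_t=\infty\quad\text{and the overshoot of $\xi$ over $x$ converges in law as $x\to\infty$.}
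\end{equation}
Then zero is never hit, and as $z\downarrow0$ the laws $\P_z$ converge weakly in the Skorokhod topology to a self-similar law $\P_0$ under which $Z_0=0$ and $Z_t>0$ for all $t>0$ \cite{CC,CKPR}.
\end{itemize}

\section{Results}

\subsection{Jump type SDEs with rounding noise}

Fix $q\in(0,1)$, $r_0\in(0,1]$ and $\vartheta\in[0,1]^d$. For $r>0$ and $v\in[0,1)^d$ define the \emph{rounding map}
\[
R_{r,v}(x):=r\big(\lfloor x/r+v\rfloor-v+\vartheta\big),\qquad x\in\R^d,
\]
where integer parts are taken coordinatewise. Let $B$, $N$ and $M$ be independent, where
\begin{itemize}
\item $B$ is a Brownian motion,
\item $N$ is a Poisson random measure on $(0,\infty)\times(U_0\sqcup U_1)$ with intensity $\dd s\,\mu(\dd w)$,
\item $M$ is a Poisson random measure on $(0,\infty)\times(0,r_0]\times[0,1)^d\times(0,\infty)$ with intensity $\dd s\;r^{-1-q}\dd r\,\dd v\,\dd\rho$.
\end{itemize}
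We consider the equation
\begin{equation}\label{E}
\begin{split}
X_t={}&X_0+\int_0^tb(X_s)\,\dd s+\int_0^t\sigma(X_s)\,\dd B_s\\
&+\int_0^t\!\int_{U_0}g(X_{s-},w)\,\widetilde N(\dd s,\dd w)+\int_0^t\!\int_{U_1}g(X_{s-},w)\,N(\dd s,\dd w)\\
&+\int_0^t\!\int\one_{\{\rho\le\lambda(X_{s-})\}}\big(R_{r,v}(X_{s-})-X_{s-}\big)\,M(\dd s,\dd r,\dd v,\dd\rho)
\end{split}
\end{equation}
with measurable coefficients. The last integral has finite variation because $q<1$. Solutions may explode, and are then considered up to their explosion time.

For $x\ne y$ write $\delta=x-y$ and $h(w)=g(x,w)-g(y,w)$, and set
\[
\Gamma(x,y):=\frac1{|\delta|}\Big|b(x)-b(y)-\int_{U_0}h\one_{\{|h|>|\delta|\}}\,\dd\mu\Big|
+\frac{|\sigma(x)-\sigma(y)|^2}{|\delta|^2}
+\int_{U_0}\frac{|h|^2}{|\delta|^2}\wedge\frac{|h|^q}{|\delta|^q}\,\dd\mu .
\]
This measures the rate at which $b$, $\sigma$ and $g$ change the distance of two solutions by an amount of its own order. We assume the following for every closed ball $K$.
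\begin{itemize}
\item[(A1)] The functions $b$, $\sigma$ and $\int_{U_0}|g(\cdot,w)|^2\mu(\dd w)$ are bounded on $K$, and $g$ is bounded on $K\times U_0$. There is a set $U_K\subset U_1$ with $\mu(U_K)<\infty$ such that $g=0$ on $K\times(U_1\setminus U_K)$.
\item[(A2)] The function $\lambda$ is strictly positive and Lipschitz on $K$.
\item[(A3)] There are $C,\eps>0$ such that $\Gamma(x,y)\le C|x-y|^{\eps-q}$ for $x,y\in K$ with $0<|x-y|\le1$.
\end{itemize}

\begin{thm}\label{thm:1}
Under (A1)--(A3), pathwise uniqueness holds for \eqref{E}. More precisely, two solutions that are driven by the same noise and agree at a stopping time agree from then on.
\end{thm}

\subsection{The threshold for stable-like processes}

\begin{thm}\label{thm:2}
Let $d\ge1$ and $\alpha\in(0,2)$, and let $\kappa$ satisfy \eqref{kappa} with
\[
\beta>1-1/\alpha .
\]
Suppose that $b$ and $\sigma$ are bounded and H\"older continuous, of orders $\beta_b>1-(\alpha\wedge1)$ and $\beta_\sigma>1-(\alpha\wedge1)/2$. Then there is an equation of the form \eqref{E} with generator $L$ that has a pathwise unique, non-exploding strong solution from every starting point. Its law is the unique solution of the martingale problem for $L$.
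\end{thm}

The matrix $\sigma$ may be degenerate or zero. For $\alpha\ge1$ every H\"older drift is allowed. For $\alpha<1$ the bound on $\beta_b$ cannot be lowered, since uniqueness in law can fail for $\beta_b<1-\alpha$ \cite{TTW}. The next theorem shows that the bound on $\beta$ is exact.

\begin{thm}\label{thm:3}
Let $d\ge1$ and $\alpha\in(1,2)$. There is a kernel $\kappa$, even in $z$ and satisfying \eqref{kappa} with $\beta=1-1/\alpha$, for which the operator $L$ with $b=0$ and $\sigma=0$ has the following property. If $(\cG_t)$ is the filtration generated by any noise, then no $(\cG_t)$-adapted process solves the martingale problem for $L$ relative to $(\cG_t)$.

In particular, no SDE with generator $L$ has a strong solution, from any starting point.
\end{thm}

Since $\kappa$ is bounded, it also satisfies \eqref{kappa} for every smaller $\beta$. The theorem excludes representations with time-dependent or path-dependent coefficients as well. It is in the spirit of Barlow's example \cite{Bar}, and the idea of comparing a process with its copy under a slightly perturbed noise comes from Tsirelson \cite{Ts}.

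\subsection{Applications to self-similar Markov processes}

Let $\xi$ be an unkilled L\'evy process with triplet $(\gamma,\sigma^2,\Pi)$. We assume that there are $q\in(0,1)$, $a\in[1,1+q)$, $c_0>0$ and $r_0\in(0,1]$ such that
\begin{equation}\label{S}
\Pi(\dd u)\ge c_0|u|^{-1-q}\dd u\ \text{ on $(0,r_0)$ or on $(-r_0,0)$},\qquad\int_{|u|\le1}|u|^a\,\Pi(\dd u)<\infty .
\end{equation}
This holds if the density of $\Pi$ near zero is comparable to $|u|^{-1-\alpha}$ for some $\alpha\in(0,2)$, as for the stable processes conditioned to stay positive \cite{CC2}. Jumps of both signs are allowed, and no moment condition is imposed on the large jumps.

Put $\vartheta=1$ if the lower bound in \eqref{S} holds on $(0,r_0)$, and $\vartheta=0$ otherwise. On the corresponding interval let
\[
\Pi_0(\dd u):=c_0\Big(\int_{|u|}^{r_0}r^{-2-q}\,\dd r\Big)\dd u\le\Pi(\dd u).
\]
Let $N$ have intensity $\dd s\,\dd\rho\,(\Pi-\Pi_0)(\dd u)$ and put $\gamma_1:=\gamma-\int u\,\Pi_0(\dd u)$. Our equation for $Z$, written for $Y=\log Z$, is
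\begin{equation}\label{Y}
\begin{split}
\dd Y_t={}&\gamma_1\ee^{-Y_t}\dd t+\sigma\ee^{-Y_t/2}\dd B_t
+\int_{|u|\le1}u\one_{\{\rho Z_{t-}\le1\}}\widetilde N(\dd t,\dd\rho,\dd u)\\
&+\int_{|u|>1}u\one_{\{\rho Z_{t-}\le1\}}N(\dd t,\dd\rho,\dd u)
+\int\one_{\{\rho Z_{t-}\le c_0\}}\big(R_{r,v}(Y_{t-})-Y_{t-}\big)M(\dd t,\dd r,\dd v,\dd\rho).
\end{split}
\end{equation}
This is the logarithmic form of \eqref{DB}, except that the jumps belonging to $\Pi_0$ are produced by rounding.

\begin{thm}\label{thm:4}
Assume \eqref{S}.
\begin{itemize}
\item[(a)] For every $z>0$, equation \eqref{Y} has a pathwise unique strong solution $Z^{(z)}$ from $z$, up to the time at which it reaches zero. Absorbed at that time, $Z^{(z)}$ has law $\P_z$.
\item[(b)] If \eqref{over} holds, there is a process $Z^{(0)}$, adapted to the noise, that solves \eqref{Y} on every interval $[s,\infty)$, $s>0$, and satisfies $Z^{(0)}_{0+}=0$. Its law is $\P_0$. Every solution on $(0,\infty)$ with the same noise and with $Z_{0+}=0$, whether strong or not, equals $Z^{(0)}$.
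\item[(c)] If \eqref{over} holds, then for every $t>0$
\[
\lim_{z\downarrow0}P\big(Z^{(z)}_s=Z^{(0)}_s\text{ for all }s\ge t\big)=1 .
\]
\end{itemize}
\end{thm}

\begin{rem}
Part (c) upgrades the weak convergence in (F3) to exact coalescence of paths. We make no claim about equation \eqref{DB} itself. Nor do we treat L\'evy measures that violate \eqref{S}, or the continuation of $Z$ after it has hit zero.
\end{rem}

\section{Proofs}

Let us first explain the choices in the proof of Theorem \ref{thm:1}. To profit from merging we need a concave power $|\delta|^p$, $p<1$, of the distance. Such a function is singular at zero, and It\^o's formula can only be extended to it if merging is not too fast, which forces $q<p$. Moreover, rounding increases the Euclidean distance in the mean when $d\ge2$, but it preserves the mean $\ell^1$-distance. We therefore work with a smooth norm close to $|x|_1=\sum_i|x_i|$. Below, $c$ and $C$ denote positive constants that may change from line to line.

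\begin{lemma}\label{lem:round}
Let $v$ be uniform on $[0,1)^d$. Then $R_{r,v}(x)-x$ is uniform on $r(\vartheta-[0,1)^d)$, and $R_{r,v}(x)-R_{r,v}(y)$ has the law of
\[
\Delta_r(\delta):=r\lfloor\delta/r+v\rfloor,\qquad\delta=x-y .
\]
Moreover, $|\Delta_r(\delta)-\delta|_1\le dr$ and $E|\Delta_r(\delta)|_1=|\delta|_1$.
\end{lemma}

\begin{proof}
Write $\{\cdot\}$ for the coordinatewise fractional part. The vectors $\{x/r+v\}$ and $\{y/r+v\}$ are uniform on $[0,1)^d$, and
\[
R_{r,v}(x)-x=r\big(\vartheta-\{x/r+v\}\big),\qquad R_{r,v}(x)-R_{r,v}(y)=r\big\lfloor\delta/r+\{y/r+v\}\big\rfloor .
\]
For real $t$, the variable $\lfloor t+v_1\rfloor$ is within distance $1$ of $t$, has mean $t$, and never has the sign opposite to that of $t$. This gives the last two claims.
\end{proof}

We can now construct the Lyapunov function. Put
\[
\cR f(\delta):=\int_0^\infty E\big[f(\Delta_r(\delta))-f(\delta)\big]\,r^{-1-q}\,\dd r .
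\]

\begin{lemma}\label{lem:V}
Let $q<p<1$. There is a function $V$, homogeneous of degree $p$ and smooth and strictly positive on $\R^d\setminus\{0\}$, such that $\cR V(\delta)\le-c|\delta|^{p-q}$ for all $\delta\ne0$.
\end{lemma}

\begin{proof}
If $V$ is homogeneous of degree $p$, then $\cR V$ is homogeneous of degree $p-q$. So we may assume $|\delta|_1=1$.

First consider $V_0(x):=|x|_1^p$. Jensen's inequality and Lemma \ref{lem:round} give $EV_0(\Delta_r(\delta))\le1$ for all $r$. Since $|\Delta_r(\delta)|_1$ is an integer multiple of $r$, we also have
\[
EV_0(\Delta_r(\delta))\le r^{p-1}E|\Delta_r(\delta)|_1=r^{p-1}.
\]
Using the first bound for $r\le1$ and the second for $r>1$, we get
\[
\cR V_0(\delta)\le-\int_1^\infty(1-r^{p-1})\,r^{-1-q}\,\dd r<0 .
\]

Next, for $\eta\in(0,1]$, let
\[
V_\eta(x):=\Big(\sum_{i=1}^d\sqrt{x_i^2+\eta^2|x|^2}\Big)^p .
\]
This function is smooth away from the origin and satisfies $V_0\le V_\eta\le(1+d\eta)V_0$. Hence $F:=V_\eta-V_0$ satisfies $|E[F(\Delta_r(\delta))-F(\delta)]|\le C\eta$ for all $r$. On $\{|x|_1\ge1/2\}$ both $V_\eta$ and $V_0$ are Lipschitz, uniformly in $\eta$. So the same expression is at most $Cr$ for $r\le1/(2d)$. It follows that
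\[
|\cR V_\eta(\delta)-\cR V_0(\delta)|\le C\int_0^\infty(\eta\wedge r)\,r^{-1-q}\,\dd r\le C\eta^{1-q}.
\]
Since $q<1$, we can take $V=V_\eta$ with $\eta$ small.
\end{proof}

Fix a closed ball $K$. We may assume that $\eps<1-q$ in (A3), and we put $p:=q+\eps/2$. Apart from the jumps indexed by $U_1$, the generator of a pair of solutions acts on a function $f$ of $\delta=x-y$ as $\cL f=\cL_1f+\cL_2f+\cL_3f$. Here, with $R=R_{r,v}$,
\begin{align*}
\cL_1f(x,y):={}&\nabla f(\delta)\cdot(b(x)-b(y))+\tfrac12\operatorname{tr}\big((\sigma(x)-\sigma(y))(\sigma(x)-\sigma(y))^T\nabla^2f(\delta)\big)\\
&+\int_{U_0}\big(f(\delta+h)-f(\delta)-\nabla f(\delta)\cdot h\big)\,\dd\mu,\\
\cL_2f(x,y):={}&(\lambda(x)-\lambda(y))^+\int_0^{r_0}E\big[f(\delta+R(x)-x)-f(\delta)\big]r^{-1-q}\,\dd r\\
&+(\lambda(y)-\lambda(x))^+\int_0^{r_0}E\big[f(\delta-R(y)+y)-f(\delta)\big]r^{-1-q}\,\dd r,\\
\cL_3f(x,y):={}&(\lambda(x)\wedge\lambda(y))\int_0^{r_0}E\big[f(\Delta_r(\delta))-f(\delta)\big]r^{-1-q}\,\dd r .
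\end{align*}

\begin{lemma}\label{lem:gen}
Suppose that $f(0)=0$, that $f$ is $C^2$ on $\R^d\setminus\{0\}$, and that $|\nabla^jf(x)|\le C_0|x|^{p-j}$ for $j=0,1,2$. Then, for $x,y\in K$ with $0<|\delta|\le1$,
\[
|\cL_1f(x,y)|+|\cL_2f(x,y)|\le C|\delta|^{\eps},\qquad|\cL_3f(x,y)|\le C|\delta|^{\eps/2},
\]
where $C$ depends on $f$ only through $C_0$.
\end{lemma}

\begin{proof}
Let $k\in\R^d$ and $s=|k|/|\delta|$. Taylor's formula for $s\le1/2$ and the bounds on $f$ and $\nabla f$ for $s>1/2$ give
\begin{align}
|f(\delta+k)-f(\delta)|&\le C|\delta|^p(s\wedge s^p),\label{t1}\\
|f(\delta+k)-f(\delta)-\nabla f(\delta)\cdot k\one_{\{s\le1\}}|&\le C|\delta|^p(s^2\wedge s^p).\label{t2}
\end{align}

In $\cL_1f$, move the compensation of the jumps with $|h|>|\delta|$ into the drift, and apply \eqref{t2} with $k=h$. Since $h$ is bounded, $s^2\wedge s^p\le C|\delta|^{-\eps/2}(s^2\wedge s^q)$. Thus (A3) gives
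\[
|\cL_1f|\le C|\delta|^{p-\eps/2}\,\Gamma(x,y)\le C|\delta|^\eps .
\]
By (A2), \eqref{t1} and $p>q$,
\[
|\cL_2f|\le C|\delta|\int_0^{r_0}r^{p-1-q}\,\dd r\le C|\delta| .
\]
Finally, $E|f(\Delta_r(\delta))-f(\delta)|$ is at most $Cr|\delta|^{p-1}$ by \eqref{t1}, and at most $C|\delta|^p$ by Jensen's inequality and Lemma \ref{lem:round}. Splitting the integral at $r=|\delta|$ gives $|\cL_3f|\le C|\delta|^{p-q}=C|\delta|^{\eps/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
\textbf{Step 1 (the sign of the generator):} Let $V$ be the function from Lemma \ref{lem:V}. By homogeneity it satisfies the assumptions of Lemma \ref{lem:gen}. Since $V\ge0$, the part $r>r_0$ of $\cR V(\delta)$ is at least $-C|\delta|^p$. As $\lambda$ is bounded away from zero on $K$, we obtain
\[
\cL V(x,y)\le-c|\delta|^{\eps/2}+C|\delta|^p+C|\delta|^\eps .
\]
Both $p$ and $\eps$ exceed $\eps/2$. So there is $\delta_0\in(0,1]$ such that $\cL V(x,y)\le0$ for all $x,y\in K$ with $0<|x-y|\le\delta_0$.

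\smallskip
\textbf{Step 2 (smoothing at the origin):} Let $\chi$ be smooth, equal to $0$ on the unit ball and equal to $1$ outside the ball of radius $2$. The functions $f_n(x):=V(x)\chi(nx)$ are smooth and satisfy the assumptions of Lemma \ref{lem:gen} with a common constant $C_0$. Hence $\cL f_n(x,y)$ is bounded uniformly in $n$ and in $x,y\in K$ with $|x-y|\le\delta_0$.

For $x=y$ we have $\cL f_n(x,y)=0$. For $x\ne y$ we have $f_n=V$ near $\delta$ for large $n$, and $f_n\to V$ everywhere. The bounds in the proof of Lemma \ref{lem:gen} allow dominated convergence, so $\cL f_n(x,y)\to\cL V(x,y)$.

\smallskip
\textbf{Step 3 (conclusion):} Let $X$ and $Y$ agree at a stopping time, and let $S$ be the infimum of the later times at which they differ. A jump of a solution is determined by its left limit and the noise, so $X_S=Y_S$ if $S$ precedes explosion. Let $A$ be the event that $S$ precedes explosion and $X_S$ lies in the interior of $K$.

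Let $\tau$ be the first time after $S$ at which $X$ or $Y$ leaves $K$, or $|X-Y|>\delta_0$, or $N$ has an atom in $U_K$. Then $\tau>S$ on $A$. For $t\in[S,\tau]$, let $D_t$ be $X_t-Y_t$ with the possible $U_1$-jump at time $\tau$ removed. By (A1), $D$ is bounded and the stochastic integrals in It\^o's formula for $f_n(D)$ are martingales. Therefore
\[
E\big[f_n(D_{(S+t)\wedge\tau});A\big]=E\Big[\int_S^{(S+t)\wedge\tau}\cL f_n(X_s,Y_s)\,\dd s;A\Big].
\]
Letting $n\to\infty$ and using Steps 1 and 2 gives $E[V(D_{(S+t)\wedge\tau});A]\le0$ for all $t$. So $X=Y$ on $[S,\tau)$ almost surely on $A$. By the definition of $S$ this forces $P(A)=0$. Since $K$ was arbitrary, the theorem follows.
\end{proof}

We turn to stable-like operators. The jumps that are not produced by rounding are represented by quantile functions along rays, a classical device.

\begin{proof}[Proof of Theorem \ref{thm:2}]
\textbf{Step 1 (the rounding part):} By the assumptions we can choose $q$ with
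\begin{equation}\label{q}
\max\{\alpha(1-\beta),\,1-\beta_b,\,2-2\beta_\sigma\}<q<\alpha\wedge1 .
\end{equation}
Take $\vartheta=(\frac12,\dots,\frac12)$, $r_0=d^{-1/2}$ and a constant function $\lambda$. By Lemma \ref{lem:round}, the last term of \eqref{E} contributes the jump kernel $\lambda k_0(z)\,\dd z$, where
\[
k_0(z)=\int_0^{r_0}\one_{\{|z|_\infty\le r/2\}}\,r^{-d-1-q}\,\dd r\le C|z|^{-d-q}.
\]
The function $k_0$ is even and vanishes for $|z|>1$. Since $q<\alpha$, we can fix $\lambda>0$ so small that
\[
\bar\kappa(x,z):=\kappa(x,z)-\lambda k_0(z)|z|^{d+\alpha}\ge\kappa_0/2 .
\]

\smallskip
\textbf{Step 2 (the remaining jumps):} For the large jumps, let $U_1=\{|z|>1\}\times(0,\kappa_1]$ carry the finite measure $|z|^{-d-\alpha}\dd z\,\dd\rho$, and put $g(x,(z,\rho)):=z\one_{\{\rho\le\kappa(x,z)\}}$.

For the small jumps, let $U_0=\mathbb S^{d-1}\times(0,1]$ carry the measure $\dd\omega\,t^{-1-\alpha}\dd t$, where $\dd\omega$ is the surface measure. The function
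\[
F_{x,\omega}(r):=\int_r^1\bar\kappa(x,s\omega)\,s^{-1-\alpha}\,\dd s
\]
is a decreasing bijection from $(0,1]$ to $[0,\infty)$. Put
\[
g(x,(\omega,t)):=F_{x,\omega}^{-1}\big((t^{-\alpha}-1)/\alpha\big)\,\omega .
\]
In polar coordinates one sees that $g(x,\cdot)$ maps $\mu|_{U_0}$ to $\one_{\{|z|\le1\}}\bar\kappa(x,z)|z|^{-d-\alpha}\dd z$.

Let $r$ and $r'$ be the lengths of $g(x,(\omega,t))$ and $g(y,(\omega,t))$. Since $\bar\kappa$ is bounded above and below, both are comparable to $t$. From $F_{x,\omega}(r)=F_{y,\omega}(r')$ and \eqref{kappa} we get
\[
c\,t^{-1-\alpha}|r-r'|\le|F_{y,\omega}(r)-F_{y,\omega}(r')|=|F_{y,\omega}(r)-F_{x,\omega}(r)|\le C|\delta|^\beta t^{-\alpha}.
\]
Hence
\begin{equation}\label{h}
|h(\omega,t)|\le C|\delta|^\beta t .
\end{equation}
As the drift of \eqref{E} we take $b$ if $\alpha\ge1$, and $b+\int_{U_0}g(\cdot,w)\mu(\dd w)$ if $\alpha<1$. The generator of \eqref{E} is then $L$, and (A1) and (A2) hold.

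\smallskip
\textbf{Step 3 (condition (A3)):} Since $q<\alpha<2$, the bound \eqref{h} and a change of variable give
\[
\int_{U_0}\frac{|h|^2}{|\delta|^2}\wedge\frac{|h|^q}{|\delta|^q}\,\dd\mu\le C|\delta|^{-\alpha(1-\beta)} .
\]
The first term of $\Gamma$ is at most $C|\delta|^{\beta_b-1}+J$, where
\[
J=\int_{U_0}\frac{|h|}{|\delta|}\one_{\{|h|>|\delta|\}}\,\dd\mu\quad\text{if }\alpha\ge1,\qquad
J=\int_{U_0}\frac{|h|}{|\delta|}\wedge1\,\dd\mu\quad\text{if }\alpha<1 .
\]
In both cases \eqref{h} yields $J\le C|\delta|^{-\alpha(1-\beta)}(1+\log(1/|\delta|))$, where the logarithm is needed only for $\alpha=1$. The second term of $\Gamma$ is at most $C|\delta|^{2\beta_\sigma-2}$. So (A3) follows from \eqref{q}.

\smallskip
\textbf{Step 4 (existence):} The operator $L$ maps $C_c^\infty(\R^d)$ into $C_0(\R^d)$ and satisfies the positive maximum principle. By \cite[Theorem 4.5.4]{EK} its martingale problem has a solution from every point, and the boundedness of the coefficients excludes explosion. The theorem now follows from (F1), Theorem \ref{thm:1} and (F2).
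\end{proof}

For Theorem \ref{thm:3} we construct kernels that force crossings at a fixed positive cost, however they are coupled. A \emph{coupling} of two L\'evy measures on $\R$ is a measure on $\R^2$ whose marginals agree with them outside zero.

\begin{lemma}\label{lem:cross}
Let $\alpha\in(1,2)$ and $\beta=1-1/\alpha$. There are $c_1>0$ and a kernel $\kappa$ on $\R\times\R$, even in $z$ and satisfying \eqref{kappa}, with the following property. Put $\nu_x(\dd z):=\kappa(x,z)|z|^{-1-\alpha}\dd z$. If $0<|x-y|\le1/2$ and $\pi$ is a coupling of $\nu_x$ and $\nu_y$, then
\[
\int\big(z-z'-|x-y|\big)^+\,\pi(\dd z,\dd z')\ge c_1 .
\]
\end{lemma}

\begin{proof}
By Assouad's theorem \cite{A}, the circle $\R/\mathbb Z$, equipped with the $\beta$-th power of its usual metric, has a bi-Lipschitz embedding into some $\R^n$. This gives a periodic map $\Phi:\R\to\R^n$ such that $|\Phi(x)-\Phi(y)|$ is comparable to $|x-y|^\beta$ for $|x-y|\le1/2$. For small $\eta>0$ put
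\[
W(x,s):=\eta\sum_{j=1}^n\Phi_j(x)\cos(js),\qquad T_x(u):=u^{1-\alpha}\big(1+W(x,\log u)\big),\quad u>0 .
\]
Define $\kappa(x,z):=|z|^{1+\alpha}T_x''(|z|)$. Explicitly,
\[
\kappa(x,z)=\alpha(\alpha-1)(1+W)+(1-2\alpha)\partial_sW+\partial_s^2W,
\]
evaluated at $(x,\log|z|)$. So \eqref{kappa} holds if $\eta$ is small. Moreover,
\[
T_x(u)=\int(z-u)^+\,\nu_x(\dd z),\qquad|T_x'(u)|\le C_1u^{-\alpha}.
\]

Let $\ell:=|x-y|$. A nonzero trigonometric polynomial with mean zero has a strictly positive maximum. By compactness in the coefficients, the maximum of $W(x,\cdot)-W(y,\cdot)$ is therefore at least $c_2\ell^\beta$, for a constant $c_2>0$. Put $u_0:=(2C_1/c_2)\ell^{1-\beta}$. By periodicity there is $u\in[u_0,\ee^{2\pi}u_0]$ with $W(x,\log u)-W(y,\log u)\ge c_2\ell^\beta$. Since
\[
(z-z'-\ell)^+\ge(z-u-\ell)^+-(z'-u)^+,
\]
the integral in the lemma is at least
\[
T_x(u+\ell)-T_y(u)\ge c_2\ell^\beta u^{1-\alpha}-C_1\ell u^{-\alpha}\ge C_1\ell u^{-\alpha}\ge c\,\ell^{1-\alpha(1-\beta)} .
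\]
The last exponent is zero, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
In dimension $d$ we evaluate the kernel of Lemma \ref{lem:cross} at $(x_1,z_1)$. We multiply it by the constant for which the image of the jump measure under $z\mapsto z_1$ is $\nu_{x_1}$. Suppose that the martingale problem has a solution relative to the filtration of a noise $(B,N)$. Here all Poisson measures have been combined into one measure $N$ with intensity $\dd t\,\mu(\dd w)$. Let $X$ be the first coordinate of this solution.

\smallskip
\textbf{Step 1 (representation):} The kernel is even and bounded, and $\alpha>1$. By \cite[Theorem II.2.42]{JS}, $X-X_0$ is therefore a purely discontinuous martingale whose jump measure has compensator $\nu_{X_s}(\dd z)\,\dd s$. The starting point $X_0$ is deterministic since $\cG_0$ is trivial. By the martingale representation theorem \cite[Section III.4]{JS},
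\[
X_t=X_0+\int_0^t\!\int G(s,w)\,\widetilde N(\dd s,\dd w)
\]
for a predictable $G$. For almost all $(s,\omega)$, the image of $\mu$ under $G(s,\cdot)$ equals $\nu_{X_s}$ outside zero.

\smallskip
\textbf{Step 2 (perturbing the noise):} Let $\eps\in(0,1)$. Take Poisson random measures $N^0,N^1,N^2$, independent of each other and of $B$, whose intensities are $1-\eps$, $\eps$ and $\eps$ times that of $N$. We realize $N$ as $N^0+N^1$ and put $N':=N^0+N^2$. Let $X'$ and $G'$ be the same functionals of $(B,N')$ as $X$ and $G$ are of $(B,N)$, and put $D:=X-X'$.

In the filtration generated by $(B,N^0,N^1,N^2)$, the process $D$ is a martingale. The jump measure of $(X,X')$ has compensator $\pi_s(\dd z,\dd z')\,\dd s$, where $\pi_s$ is the sum of the images of $(1-\eps)\mu$ under $(G,G')$, of $\eps\mu$ under $(G,0)$, and of $\eps\mu$ under $(0,G')$. Thus $\pi_s$ is a coupling of $\nu_{X_s}$ and $\nu_{X'_s}$, and it dominates $\eps\,\nu_{X_s}\otimes\delta_0$.

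We claim that
\begin{equation}\label{stab}
\lim_{\eps\downarrow0}E|D_1|=0 .
\end{equation}
Indeed, $X_1$ can be approximated in $L^1$ by bounded functionals of $B$ and of the restriction of $N$ to a set $[0,1]\times U'$ with $\mu(U')<\infty$. On this set $N=N'$ with probability at least $\ee^{-2\eps\mu(U')}$. Since $(B,N)$ and $(B,N')$ have the same law, \eqref{stab} follows.

\smallskip
\textbf{Step 3 (crossings):} Apply the Meyer--Tanaka formula \cite[Chapter IV]{Pro} to $|D|$, with $\operatorname{sgn}(0)=-1$. We drop the local time, localize, and use that $|D|$ is a submartingale. This gives
\[
E|D_1|\ge E\int_0^1I_s\,\dd s,\qquad I_s:=\int\big(|D_s+z-z'|-|D_s|-\operatorname{sgn}(D_s)(z-z')\big)\,\pi_s(\dd z,\dd z')\ge0 .
\]
The integrand of $I_s$ equals $2(z-z'-|D_s|)^+$ if $D_s\le0$, and $2(z'-z-|D_s|)^+$ if $D_s>0$. Lemma \ref{lem:cross}, with the two marginals exchanged in the second case, shows that $I_s\ge2c_1$ if $0<|D_s|\le1/2$. If $D_s=0$, then $I_s\ge2\eps\int z^+\nu_{X_s}(\dd z)=\infty$ because $\alpha>1$. Therefore
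\[
E|D_1|\ge2c_1\int_0^1P(|D_s|\le1/2)\,\dd s\ge2c_1\big(1-2E|D_1|\big).
\]
So $E|D_1|\ge2c_1/(1+4c_1)$ for every $\eps$, which contradicts \eqref{stab}.
\end{proof}

It remains to treat self-similar processes.

\begin{proof}[Proof of Theorem \ref{thm:4}(a)]
Equation \eqref{Y} is of the form \eqref{E} with $\lambda(y)=c_0\ee^{-y}$ and $g(y,(\rho,u))=u\one_{\{\rho\le\ee^{-y}\}}$. By Lemma \ref{lem:round} the rounding term contributes the kernel $\ee^{-y}\Pi_0$, so the generator is $\ee^{-y}A_\xi$.

Conditions (A1) and (A2) are clear, and the drift and diffusion coefficients are locally Lipschitz. For two points in a compact set, $h$ equals $\pm u$ on a set of $\rho$ of length at most $C|\delta|$, and vanishes otherwise. Since $1\le a\le2$, we have $s^2\wedge s^q\le s^a$ and $s\one_{\{s>1\}}\le s^a$ for $s\ge0$. Hence
\[
\Gamma\le C+C|\delta|^{1-a}\int_{|u|\le1}|u|^a\,\Pi(\dd u).
\]
As $1-a>-q$, condition (A3) holds, and Theorem \ref{thm:1} gives pathwise uniqueness.

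For existence, replace $\ee^{-y}$ in all coefficients by a Lipschitz function that is bounded above and away from zero and equals $\ee^{-y}$ on $[-n,n]$. A time change of $\xi$ solves the resulting martingale problem. By (F1), Theorem \ref{thm:1} and (F2), the modified equation has a unique strong solution, which has the law of this time change. By pathwise uniqueness these solutions are consistent up to their exit from $[-n,n]$. Letting $n\to\infty$ and using (F3) proves (a).
\end{proof}

From now on we assume \eqref{over}. Note that $\xi$ is non-arithmetic by \eqref{S}. Equation \eqref{Y} is invariant under the scaling $Z\mapsto(\ell^{-1}Z_{\ell t})_t$, $\ell>0$. Indeed, one replaces $B$ by $(\ell^{-1/2}B_{\ell t})_t$, the coordinates $(t,\rho)$ of each atom by $(t/\ell,\ell\rho)$, and $v$ by $v+r^{-1}\log\ell$ modulo $1$. These maps preserve the law of the noise.

\begin{lemma}\label{lem:merge}
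For each $k>1$ there is $c_k\in(0,1)$ such that, for all $t>0$, any two solutions of \eqref{Y} on $[t,\infty)$ with the same noise satisfy
\[
P(Z_{2t}=Z'_{2t}\mid\cG_t)\ge c_k\qquad\text{on }\{Z_t/t,\ Z'_t/t\in[1/k,k]\}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Put $m:=\lceil64r_0^{-1}\log k\rceil$ and $H:=\log k+2(m+1)$.

\smallskip
\textbf{Step 1 (good atoms):} Let $y,y'\in[-H,H]$ and $\ell=|y-y'|$. Call $(r,v,\rho)$ \emph{good} for $(y,y')$ if
\[
r\ge r_0/2,\qquad\rho\le c_0\ee^{-H},\qquad|R_{r,v}(y)-R_{r,v}(y')|\le(\ell-r_0/16)^+ .
\]
A good atom moves both points. We claim that the intensity of good atoms is at least some $c>0$ that does not depend on $y,y'$.

If $\ell\le r_0/2$ and $r\ge3r_0/4$, the two points merge for a set of $v$ of measure at least $1/3$. If $\ell>r_0/2$, then $\ell/r$ runs through an interval of length at least $1/2$ as $r$ runs through $[r_0/2,r_0]$. Since $\ell\le2H$, the set of $r$ with $\{\ell/r\}\in[1/8,7/8]$ has measure bounded below. For such $r$, the new distance is $\ell-r\{\ell/r\}\le\ell-r_0/16$ for a set of $v$ of measure at least $1/8$. This proves the claim.

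\smallskip
\textbf{Step 2 (one reduction):} Let $S$ be a stopping time with $|Y_S|,|Y'_S|\le H-2$. Let $T$ be the first time after $S$ at which $Y$ or $Y'$ has moved by more than $r_0/64$. The coefficients are locally bounded, so by Doob's inequality there is $\tau\in(0,1/m]$, depending only on $H$, $m$ and the equation, with $P(T<S+\tau\mid\cG_S)\le1/2$.

Let $S'$ be the first time after $S$ at which $M$ has an atom that is good for $(Y_{s-},Y'_{s-})$, and put $A:=\{S'\le T\wedge(S+\tau)\}$. The compensation formula gives
\[
P(A\mid\cG_S)\ge c\tau\,P(S'\wedge T\ge S+\tau\mid\cG_S)\ge c\tau\big(\tfrac12-P(A\mid\cG_S)\big).
\]
Hence $P(A\mid\cG_S)\ge c':=c\tau/(2+2c\tau)$. On $A$, each process has moved by at most $2$ between $S$ and $S'$, and
\[
|Y_{S'}-Y'_{S'}|\le\big(|Y_S-Y'_S|-r_0/32\big)^+ .
\]

\smallskip
\textbf{Step 3 (iteration):} At time $1$ the distance is at most $2\log k\le mr_0/32$. Applying Step 2 successively $m$ times, we see that the solutions meet by time $2$ with conditional probability at least $(c')^m$. By Theorem \ref{thm:1} they then stay together.
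\end{proof}

The process from zero is now obtained in the manner of coupling from the past \cite{PW}.

\begin{proof}[Proof of Theorem \ref{thm:4}(b) and (c)]
Call $Z$ an \emph{$\eta$-solution} if it solves \eqref{Y} on $[s,\infty)$ for some $s\le\eta$ and $P(Z_s>\eta)\le\eta$. We first show that, for every $t>0$,
\begin{equation}\label{cauchy}
\lim_{\eta\downarrow0}\,\sup P(Z_t\ne Z'_t)=0,
\end{equation}
where the supremum is over all pairs of $\eta$-solutions with the same noise.

Let $\eps>0$. Choose $k$ with $\P_0(Z_1\notin(1/k,k))<\eps$, and then $n$ with $(1-c_k)^n<\eps$. Put $t_j:=2^{-j}t$ for $0\le j\le n$. By (a), an $\eta$-solution evolves after time $s$ according to $\P_{Z_s}$. The law $\P_0$ is self-similar and hence has no fixed times of discontinuity. So (F3) shows that, for all small $\eta$, every $\eta$-solution satisfies
\[
P\big(Z_{t_j}/t_j\notin[1/k,k]\big)\le2\eps,\qquad0\le j\le n .
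\]
Put $u_j:=P(Z_{t_j}\ne Z'_{t_j})$. Solutions that have met stay together, so Lemma \ref{lem:merge} gives
\[
u_{j-1}\le u_j-c_k(u_j-4\eps),\qquad1\le j\le n .
\]
Hence $u_0\le4\eps+(1-c_k)^n\le5\eps$, which proves \eqref{cauchy}.

For $z\le\eta$, the strong solution $Z^{(z)}$ is an $\eta$-solution. By \eqref{cauchy} there is a sequence $z_j\downarrow0$ with
\[
P\big(Z^{(z_j)}_{1/j}\ne Z^{(z_{j+1})}_{1/j}\big)\le2^{-j}.
\]
By the Borel--Cantelli lemma and Theorem \ref{thm:1}, almost surely the paths $Z^{(z_j)}$ are eventually identical on each interval $[s,\infty)$, $s>0$. Their limit $Z^{(0)}$ is adapted to the noise and solves \eqref{Y} on each such interval. By (F3) it has the finite-dimensional distributions of $\P_0$ on $(0,\infty)$. Since it is c\`adl\`ag there, $Z^{(0)}_{0+}=0$ almost surely, and $Z^{(0)}$ has law $\P_0$.

Finally, every solution on $(0,\infty)$ with $Z_{0+}=0$ is an $\eta$-solution for all $\eta>0$. So \eqref{cauchy} gives the uniqueness in (b) and, together with Theorem \ref{thm:1}, part (c).
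\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{A} P. Assouad: Plongements lipschitziens dans $\R^n$. Bull. Soc. Math. France 111 (1983).
\bibitem{BLP} M. Barczy, Z. Li, G. Pap: Yamada--Watanabe results for stochastic differential equations with jumps. Int. J. Stoch. Anal. (2015).
\bibitem{Bar} M. T. Barlow: One dimensional stochastic differential equations with no strong solution. J. London Math. Soc. 26 (1982).
\bibitem{Ba} R. F. Bass: Stochastic differential equations driven by symmetric stable processes. S\'eminaire de Probabilit\'es XXXVI (2003).
\bibitem{BBC} R. F. Bass, K. Burdzy, Z.-Q. Chen: Stochastic differential equations driven by stable processes for which pathwise uniqueness fails. Stochastic Process. Appl. 111 (2004).
\bibitem{CC} M. E. Caballero, L. Chaumont: Weak convergence of positive self-similar Markov processes and overshoots of L\'evy processes. Ann. Probab. 34 (2006).
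\bibitem{CC2} M. E. Caballero, L. Chaumont: Conditioned stable L\'evy processes and the Lamperti representation. J. Appl. Probab. 43 (2006).
\bibitem{CKPR} L. Chaumont, A. E. Kyprianou, J. C. Pardo, V. Rivero: Fluctuation theory and exit systems for positive self-similar Markov processes. Ann. Probab. 40 (2012).
\bibitem{CZ} Z.-Q. Chen, X. Zhang: Heat kernels and analyticity of non-symmetric jump diffusion semigroups. Probab. Theory Related Fields 165 (2016).
\bibitem{CZZ} Z.-Q. Chen, X. Zhang, G. Zhao: Supercritical SDEs driven by multiplicative stable-like L\'evy processes. Trans. Amer. Math. Soc. 374 (2021).
\bibitem{DL} D. A. Dawson, Z. Li: Stochastic equations, flows and measure-valued processes. Ann. Probab. 40 (2012).
\bibitem{DB} L. D\"oring, M. Barczy: A jump type SDE approach to positive self-similar Markov processes. Electron. J. Probab. 17 (2012).
\bibitem{EK} S. N. Ethier, T. G. Kurtz: Markov Processes: Characterization and Convergence. Wiley, 1986.
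\bibitem{Fo} N. Fournier: On pathwise uniqueness for stochastic differential equations driven by stable L\'evy processes. Ann. Inst. Henri Poincar\'e Probab. Stat. 49 (2013).
\bibitem{FL} Z. Fu, Z. Li: Stochastic equations of non-negative processes with jumps. Stochastic Process. Appl. 120 (2010).
\bibitem{JS} J. Jacod, A. N. Shiryaev: Limit Theorems for Stochastic Processes, 2nd ed. Springer, 2003.
\bibitem{Kol} V. N. Kolokoltsov: The L\'evy--Khintchine type operators with variable Lipschitz continuous coefficients generate linear or nonlinear Markov processes and semigroups. Probab. Theory Related Fields 151 (2011).
\bibitem{Kom} T. Komatsu: On the pathwise uniqueness of solutions of one-dimensional stochastic differential equations of jump type. Proc. Japan Acad. Ser. A 58 (1982).
\bibitem{Kul} A. Kulik: On weak uniqueness and distributional properties of a solution to an SDE with $\alpha$-stable noise. Stochastic Process. Appl. 129 (2019).
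\bibitem{Ku1} T. G. Kurtz: The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities. Electron. J. Probab. 12 (2007).
\bibitem{Ku2} T. G. Kurtz: Equivalence of stochastic equations and martingale problems. In: Stochastic Analysis 2010. Springer, 2011.
\bibitem{La} J. Lamperti: Semi-stable Markov processes I. Z. Wahrsch. Verw. Gebiete 22 (1972).
\bibitem{LR} Y. Le Jan, O. Raimond: Integration of Brownian vector fields. Ann. Probab. 30 (2002).
\bibitem{LM} Z. Li, L. Mytnik: Strong solutions for stochastic differential equations with jumps. Ann. Inst. Henri Poincar\'e Probab. Stat. 47 (2011).
\bibitem{LP} Z. Li, F. Pu: Strong solutions of jump-type stochastic equations. Electron. Commun. Probab. 17 (2012).
\bibitem{LW} D. Luo, J. Wang: Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises. Stochastic Process. Appl. 129 (2019).
\bibitem{MP} R. Mikulevi\v cius, H. Pragarauskas: On the Cauchy problem for integro-differential operators in H\"older classes and the uniqueness of the martingale problem. Potential Anal. 40 (2014).
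\bibitem{Pri} E. Priola: Pathwise uniqueness for singular SDEs driven by stable processes. Osaka J. Math. 49 (2012).
\bibitem{PW} J. G. Propp, D. B. Wilson: Exact sampling with coupled Markov chains and applications to statistical mechanics. Random Structures Algorithms 9 (1996).
\bibitem{Pro} P. Protter: Stochastic Integration and Differential Equations, 2nd ed. Springer, 2004.
\bibitem{TTW} H. Tanaka, M. Tsuchiya, S. Watanabe: Perturbation of drift-type for L\'evy processes. J. Math. Kyoto Univ. 14 (1974).
\bibitem{Ts} B. Tsirelson: Triple points: from non-Brownian filtrations to harmonic measures. Geom. Funct. Anal. 7 (1997).
\bibitem{W} D. B. Wilson: Layered multishift coupling for use in perfect sampling algorithms (with a primer on CFTP). Fields Inst. Commun. 26 (2000).
\bibitem{XZ} L. Xie, X. Zhang: Ergodicity of stochastic differential equations with jumps and singular coefficients. Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020).
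\end{thebibliography}

\end{document}
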